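\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[The first eigenvalue, volume growth and Hardy inequalities]
{The first eigenvalue, volume growth and Hardy inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho\geq0$ be a Lipschitz exhaustion function with $|\nabla\rho|\leq1$ on a complete Riemannian manifold $M$, and let $B_r=\{\rho<r\}$. Carron, Chen and Xiong proved that the bound
\[
r^2\lambda_1(B_r)\geq j_{\mu/2-1}^2,\qquad r\geq r_0,
\]
forces volume growth of order at least $\mu$ and, when $\mu>2$, hyperbolicity and Hardy type inequalities. We give a short proof of their whole theorem. Once $\rho$ is replaced by $\max\{\rho,r_0\}$, every assertion follows from one integral inequality. The constants become explicit, and the sharp Hardy constant $(\mu-2)^2/4$ is obtained for every $r_0$, with the weight $\max\{\rho,r_0\}^{-2}$.
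\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a connected Riemannian manifold which is complete and non-compact. One calls $M$ \emph{hyperbolic} if it carries a non-constant negative subharmonic function, and \emph{parabolic} if it does not. The type problem asks for geometric criteria separating the two cases. Slow volume growth implies parabolicity, by work of Ahlfors, Nevanlinna, Cheng-Yau, Karp, Varopoulos, Grigor'yan and others, while a spectral gap or a suitable Faber-Krahn inequality implies hyperbolicity (see the survey \cite{Grigoryan}).

We are concerned with a criterion that involves a single family of domains. Fix a locally Lipschitz function $\rho\geq0$ on $M$ with $|\nabla\rho|\leq1$ a.e., whose sublevel sets $B_r:=\{\rho<r\}$ are relatively compact. The model is the distance from a point. Write $|B_r|$ for the volume of $B_r$, and $\mathrm{Lip}_0(M)$ for the space of compactly supported Lipschitz functions. The first Dirichlet eigenvalue $\lambda_1(B_r)$ is the supremum of those $\lambda$ for which
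\[
\lambda\int_{B_r}\phi^2dV\leq\int_{B_r}|\nabla\phi|^2dV
\]
whenever $\phi\in\mathrm{Lip}_0(M)$ is supported in $\overline{B_r}$.

Chen-Xiong \cite{CX} proved that $M$ is hyperbolic if $\liminf_{r\to+\infty}r^2\lambda_1(B_r)>18.624\cdots$. Carron-Chen-Xiong \cite{CCX} lowered the threshold to its optimal value $j_0^2$, where $j_\nu$ stands for the first positive zero of the Bessel function $J_\nu$. They deduced this from their main theorem, which we now state with explicit constants. For $\mu>0$, put
\[
\nu:=\frac{\mu-2}{2},\qquad \lambda_\mu:=j_\nu^2.
\]

\begin{theorem}[cf. \cite{CCX}, Theorem 1.1]\label{th:main}
Let $\mu>0$ and $r_0>0$, and assume that
\begin{equation}\label{eq:hyp}
\lambda_1(B_r)\geq\frac{\lambda_\mu}{r^2}
\end{equation}
for every $r\geq r_0$.
\begin{itemize}
\item[$(1)$]
With a constant $c_\mu>0$ depending only on $\mu$,
\begin{equation}\label{eq:volume}
|B_R|\geq c_\mu\frac{|B_{r_0}|}{r_0^\mu}\,R^\mu,\qquad\forall\,R\geq r_0.
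\end{equation}

\item[$(2)$]
When $\mu>2$, the manifold $M$ is hyperbolic, and every $u\in\mathrm{Lip}_0(M)$ satisfies
\begin{equation}\label{eq:Hardy_max}
\left(\frac{\mu-2}{2}\right)^2\int_M\frac{u^2}{\max\{\rho,r_0\}^2}dV\leq\int_M|\nabla u|^2dV.
\end{equation}
In particular,
\begin{equation}\label{eq:Hardy}
C\int_M\frac{u^2}{1+\rho^2}dV\leq\int_M|\nabla u|^2dV,\qquad C=\frac{(\mu-2)^2}{4\max\{1,r_0^2\}}.
\end{equation}

\item[$(3)$]
When $\mu>2$ and \eqref{eq:hyp} is valid for every $r>0$, every $u\in\mathrm{Lip}_0(M)$ satisfies
\begin{equation}\label{eq:Hardy_sharp}
\left(\frac{\mu-2}{2}\right)^2\int_M\frac{u^2}{\rho^2}dV\leq\int_M|\nabla u|^2dV.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
$(a)$ In \cite{CCX}, assertion $(1)$ reads $|B_R|\geq cR^\mu$ for some $c>0$ and all $R\geq r_0$. This presupposes $B_{r_0}\neq\varnothing$, and then it follows from \eqref{eq:volume}. As $r_0$ may be increased, \eqref{eq:volume} is in fact the reverse doubling property $|B_R|\geq c_\mu(R/r)^\mu|B_r|$ for $R\geq r\geq r_0$. Under the hypotheses of $(3)$, such a property was noted in \cite{CCX} as a consequence of a result of Lansade.

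$(b)$ Assertion $(2)$ is proved in \cite{CCX} in the form \eqref{eq:Hardy}, with a constant that depends on the geometry of $M$. Here it depends only on $\mu$ and $r_0$. Sharpness is discussed in \S\,\ref{sec:eg}.
\end{remark}

The idea of the proof is to work with
\[
\tau:=\max\{\rho,r_0\}
\]
instead of $\rho$. The set $\{\tau<r\}$ equals $B_r$ when $r>r_0$ and is empty otherwise. Hence $\tau$ satisfies the eigenvalue bound at \emph{every} scale, and averaging over the scales leaves no error term at $r_0$. This gives the Hardy inequalities. Moreover, $\tau$ is constant on $B_{r_0}$, so a function of $\tau$ has mass but no energy there. This surplus is the lower bound for the volume.

\subsection*{Comments}
The only earlier proof known to us is that of \cite{CCX}, and we compare with its arXiv version. The Bessel test functions and the integration over $r$ are taken from there. So is the cancellation of the cross term, which is the mechanism of the IMS localization formula (see \cite{Simon}) and of Lieb's averaging over translations \cite{Lieb}. Our contribution is the truncation, together with the observation that it makes the volume estimate and the Hardy inequalities two cases of one inequality. The following steps of \cite{CCX} are no longer needed.

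\begin{itemize}
\item[(i)]
There, $(1)$ has a proof of its own. It uses a push-forward measure, an antiderivative formula for Bessel functions and the sign of the derivative of the radial eigenfunction. Here $(1)$ is the substitution $u=\tau^{-\nu}$, and the whole proof uses only one integral identity for Bessel functions.

\item[(ii)]
There, $(2)$ requires estimating two error terms on $B_{r_0}$, which vanish when $r_0=\inf\rho$ but in general leave a Hardy inequality with a remainder. Assertion $(1)$ is then used to show that $\int_M(1+\rho^2)^{-1}dV$ diverges, which leads to hyperbolicity. Finally the remainder is removed by a local Poincar\'e inequality valid on hyperbolic manifolds. Here \eqref{eq:Hardy_max} is obtained directly, and hyperbolicity is read off from it.

\item[(iii)]
There, each assertion is proved first for $\rho>0$ and then extended by means of $\sqrt{\rho^2+\varepsilon^2}$. Here $\tau$ is positive from the start, and $(3)$ is the limit $r_0\to0$ of $(2)$.
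\end{itemize}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Bessel's functions}

Let $\psi$ be the positive multiple of $s^{-\nu}J_\nu(j_\nu s)$ with $\max_{[0,1]}|\psi|=1$. It is an even entire function with $\psi(1)=0$, and Bessel's equation reads $(s^{\mu-1}\psi')'=-\lambda_\mu s^{\mu-1}\psi$ (cf. \cite{Watson}). Multiply by $\psi$ and integrate by parts. The boundary term $s^{\mu-1}\psi\psi'$ vanishes at $1$ and is $O(s^\mu)$ at $0$, so we get Rayleigh's identity
\[
\int_0^1\psi'(s)^2s^{\mu-1}ds=\lambda_\mu\int_0^1\psi(s)^2s^{\mu-1}ds.
\]
Put $\Phi(s):=s^\nu\psi(s)$, and let $\|\cdot\|$ be the norm of $L^2((0,1),ds/s)$. Since $s\Phi=s^{\mu/2}\psi$ and $s\Phi'-\nu\Phi=s^{\mu/2}\psi'$, the identity says that
\begin{equation}\label{eq:Rayleigh}
\|s\Phi'-\nu\Phi\|^2=\lambda_\mu\|s\Phi\|^2.
\end{equation}

\subsection{Averaging over the radius}

Recall that $\tau=\max\{\rho,r_0\}$. This function is locally Lipschitz, with $\tau\geq r_0>0$ and $|\nabla\tau|\leq1$ a.e. We set $B_\infty:=M$.

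\begin{lemma}\label{lm:average}
Assume \eqref{eq:hyp} for $r\geq r_0$. If $r_0<R\leq\infty$ and $u$ is locally Lipschitz on $M$, then
\begin{equation}\label{eq:average}
\lambda_\mu\int_{B_R}\left(\int_{\tau/R}^1\big(s\Phi(s)\big)^2\frac{ds}{s}\right)\frac{u^2}{\tau^2}dV
\leq\int_{B_R}\left(\int_0^1\Big|\Phi(s)\nabla u+s\Phi'(s)\frac{u\nabla\tau}{\tau}\Big|^2\frac{ds}{s}\right)dV.
\end{equation}
\end{lemma}

\begin{proof}
Let $r>r_0$, so that $B_r=\{\tau<r\}$. As $\Phi$ is smooth on $[r_0/r,1]$ and $\Phi(1)=0$, the function $\phi=u\,\Phi(\min\{\tau/r,1\})$ lies in $\mathrm{Lip}_0(M)$ and vanishes outside $B_r$. Apply \eqref{eq:hyp} to $\phi$. Writing $s=\tau/r$, and hence $1/r=s/\tau$, we find
\[
\lambda_\mu\int_{B_r}\big(s\Phi(s)\big)^2\frac{u^2}{\tau^2}dV
\leq\int_{B_r}\Big|\Phi(s)\nabla u+s\Phi'(s)\frac{u\nabla\tau}{\tau}\Big|^2dV.
\]
Integrate against $dr/r$ over $(r_0,R)$, and exchange the integrals by Tonelli's theorem. A point $x\in B_R$ contributes exactly when $\tau(x)<r<R$, that is, when $\tau(x)/R<s<1$, and $dr/r$ becomes $ds/s$. Enlarging the range of $s$ to $(0,1)$ on the right gives \eqref{eq:average}.
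\end{proof}

\subsection{The volume growth}

\begin{proof}[Proof of Theorem \ref{th:main}/(1)]
Put $c_\mu:=\mu\|s\Phi\|^2$. Since $(s\Phi)^2\leq s^\mu$, we have $0<c_\mu\leq1$, which settles the case $R=r_0$.

For $r_0<R<\infty$, take $u=\tau^{-\nu}$ in \eqref{eq:average}. Then $u^2/\tau^2=\tau^{-\mu}$ and $\nabla u=-\nu u\nabla\tau/\tau$. By \eqref{eq:Rayleigh}, the inner integral on the right equals $\lambda_\mu\|s\Phi\|^2\tau^{-\mu}|\nabla\tau|^2$. The inner integral on the left is at least $\|s\Phi\|^2-\mu^{-1}(\tau/R)^\mu$, again because $(s\Phi)^2\leq s^\mu$. All terms are finite, so we may multiply by $\mu/\lambda_\mu$ and rearrange:
\[
c_\mu\int_{B_R}\frac{1-|\nabla\tau|^2}{\tau^\mu}dV\leq\frac{|B_R|}{R^\mu}.
\]
The integrand is nonnegative a.e. and equals $r_0^{-\mu}$ on $B_{r_0}$. This proves \eqref{eq:volume}.
\end{proof}

\subsection{The Hardy type inequalities}

We use the classical capacity criterion (\cite{Grigoryan}, Theorem 5.1): $M$ is hyperbolic if, for some compact set $K\subset M$,
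\[
\mathrm{cap}(K):=\inf\left\{\int_M|\nabla u|^2dV:\ u\in\mathrm{Lip}_0(M),\ u|_K=1\right\}>0.
\]

\begin{proof}[Proof of Theorem \ref{th:main}/(2)(3)]
Now $\nu>0$. The functions $\Phi$ and $s\Phi'$ are $O(s^\nu)$, so they belong to $L^2((0,1),ds/s)$. They are orthogonal in this space, since $2\int_0^1\Phi\Phi'ds=\Phi(1)^2-\Phi(0)^2=0$. Thus \eqref{eq:Rayleigh} becomes
\[
\lambda_\mu\|s\Phi\|^2=\nu^2\|\Phi\|^2+\|s\Phi'\|^2.
\]
Take $u\in\mathrm{Lip}_0(M)$ and $R=\infty$ in \eqref{eq:average}. The same orthogonality removes the cross term on the right, and $|\nabla\tau|\leq1$ yields
\[
\left(\nu^2\|\Phi\|^2+\|s\Phi'\|^2\right)\int_M\frac{u^2}{\tau^2}dV
\leq\|\Phi\|^2\int_M|\nabla u|^2dV+\|s\Phi'\|^2\int_M\frac{u^2}{\tau^2}dV.
\]
The terms containing $\|s\Phi'\|^2$ are finite and cancel. Dividing by $\|\Phi\|^2$, we obtain \eqref{eq:Hardy_max}.

The remaining assertions follow from \eqref{eq:Hardy_max}. It implies \eqref{eq:Hardy}, because $\tau^2\leq\max\{1,r_0^2\}(1+\rho^2)$. It gives $\mathrm{cap}(K)\geq\nu^2\int_K\tau^{-2}dV>0$ for any compact set $K$ with non-empty interior, so $M$ is hyperbolic. Under the hypothesis of $(3)$ it holds for every $r_0>0$, and \eqref{eq:Hardy_sharp} follows by monotone convergence as $r_0\downarrow0$.
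\end{proof}

\section{Examples}\label{sec:eg}

The two examples below concern the sharpness of the constants in Theorem \ref{th:main}/(2), and are not used in its proof. Both rest on the fact that a ball of radius $r$ in $\mathbb{R}^n$ has first eigenvalue $\lambda_n/r^2$.

\begin{example}
Let $M=\mathbb{R}^n$, $\rho(x)=|x|$ and $\mu=n\geq3$. Then the constant in \eqref{eq:Hardy_max} is optimal for each $r_0>0$.
\end{example}

\begin{proof}
Condition \eqref{eq:hyp} holds with equality for all $r>0$. By dilation, the best constant in \eqref{eq:Hardy_max} is independent of $r_0$. Letting $r_0\downarrow0$ shows that it cannot exceed the best constant $(n-2)^2/4$ in the classical Hardy inequality.
\end{proof}

\begin{example}
Given $\mu>2$, fix an integer $n$ so large that $\lambda_n>\lambda_\mu$, and put $\kappa:=\sqrt{\lambda_n/\lambda_\mu}-1$. Let $M=\mathbb{R}^n$ and $\rho(x)=\max\{|x|-\kappa r_0,0\}$. Then \eqref{eq:hyp} holds for $r\geq r_0$, and any constant $C$ for which the inequality in \eqref{eq:Hardy} is valid satisfies $C\leq\lambda_n/(\kappa r_0)^2$. Thus the order $r_0^{-2}$ of our constant, as $r_0\to+\infty$, cannot be improved.
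\end{example}

\begin{proof}
For $r\geq r_0$ we have
\[
\lambda_1(B_r)=\frac{\lambda_n}{(r+\kappa r_0)^2}\geq\frac{\lambda_n}{(1+\kappa)^2r^2}=\frac{\lambda_\mu}{r^2}.
\]
Since $\rho=0$ on the ball $\{|x|\leq\kappa r_0\}$, the bound on $C$ follows by taking for $u$ the first Dirichlet eigenfunction of that ball, extended by zero.
\end{proof}

\end{document}
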